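\documentclass[a4paper,10pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{indentfirst}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CT}{\mathcal{C}_{T}}
\newcommand{\CuT}{\mathcal{C}^{1}_{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\dB}{\mathrm{deg}_{B}}
\newcommand{\dLS}{\mathrm{deg}_{LS}}
\newcommand{\dom}{\mathrm{dom}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{\bf\Large A direct proof of the continuation theorem for periodic $\phi$-Laplacian systems with an arbitrary homeomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Feltrin and Zanolin proved that the Man\'{a}sevich-Mawhin continuation theorem for $(\phi(u'))'+k(t,u,u')=0$ holds for every homeomorphism $\phi$ of $\R^{m}$ fixing the origin. We give a one-page proof, based on an explicit fixed point operator and a single Leray-Schauder homotopy, at the end of which $\phi$ cancels out. We also give short, independent proofs of their continuation theorem for cyclic feedback systems and of their degree formula in product spaces.
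\end{abstract}

\section{Introduction}\label{section-1}

The purpose of this note is to give a simple proof of the main theorem of Feltrin and Zanolin \cite{FeZa-17}. The theorem concerns the family of periodic problems
\begin{equation*}
\bigl(\phi(u')\bigr)'+\lambda\,k(t,u,u')=0,\qquad u(0)=u(T),\quad u'(0)=u'(T).
\tag{$\mathscr{E}_{\lambda}$}
\end{equation*}
Here $\phi$ is a homeomorphism of $\R^{m}$ onto itself with $\phi(0)=0$, and the map $k\colon[0,T]\times\R^{m}\times\R^{m}\to\R^{m}$ is $L^{1}$-Carath\'{e}odory. Let $\CuT$ be the Banach space of the $\mathcal{C}^{1}$ functions $u\colon[0,T]\to\R^{m}$ satisfying the above boundary conditions, with norm $\max\{\|u\|_{\infty},\|u'\|_{\infty}\}$. A \textit{solution} of $(\mathscr{E}_{\lambda})$ is a function $u\in\CuT$ such that $\phi(u')$ is absolutely continuous and the equation holds almost everywhere. We identify vectors with constant functions and set
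\begin{equation*}
k^{*}(\omega):=\frac{1}{T}\int_{0}^{T}k(t,\omega,0)\,dt,\qquad\omega\in\R^{m}.
\end{equation*}
The result reads as follows (cf.~\cite[Theorem~3.4]{FeZa-17}).\footnote{We use the numbering of the arXiv version of \cite{FeZa-17}. Theorems~2.1 and~3.4 there are Theorems~2.6 and~3.11 in the journal version, whose abstract singles out the latter as the main contribution.}

\begin{theorem}[Feltrin-Zanolin]\label{th-main}
Let $\U\subseteq\CuT$ be open and bounded. Assume that
\begin{itemize}
\item no solution of $(\mathscr{E}_{\lambda})$ with $\lambda\in\mathopen{]}0,1\mathclose{[}$ belongs to $\partial\U$;
\item $k^{*}$ does not vanish on $\partial\U\cap\R^{m}$, and $\dB(k^{*},\U\cap\R^{m},0)\neq0$.
\end{itemize}
Then $(\mathscr{E}_{1})$ has a solution in $\overline{\U}$.
\end{theorem}

For $\phi=Id$ this is the classical theorem of Mawhin (see \cite{Ma-69,Ma-79}). For a nonlinear $\phi$, two approaches have been followed.

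The first is due to Man\'{a}sevich and Mawhin \cite{MaMa-98}. One integration turns the equation into $u'=\phi^{-1}(a+\ell(t))$, where $\ell$ is a primitive of $-\lambda k(t,u,u')$. The constant $a\in\R^{m}$ is then chosen so as to make $u$ periodic, that is, by solving
\begin{equation}\label{eq-a}
\int_{0}^{T}\phi^{-1}\bigl(a+\ell(t)\bigr)\,dt=0.
\end{equation}
To obtain a unique solution $a=a(\ell)$, the map $\phi$ is assumed to be strictly monotone and coercive. Under these extra hypotheses Theorem~\ref{th-main} is \cite[Theorem~3.1]{MaMa-98}. For recent uses of this approach, see \cite{GMMT-24,MaNo-26}.

The second approach, by which Feltrin and Zanolin removed the extra hypotheses, passes to the first order system for $(u,\phi(u'))$. It has three stages.
\begin{itemize}
\item[$(a)$] Two successive homotopies reduce a coincidence degree in a product space to a Brouwer degree in $\R^{2m}$ (\cite[Lemma~2.3 and Theorem~2.1]{FeZa-17}).
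\item[$(b)$] A third homotopy, a permutation of coordinates and the product formula split this degree into two factors (\cite[Lemma~2.4]{FeZa-17}). One of them is the degree of a homeomorphism, hence equal to $\pm1$.
\item[$(c)$] A compactness and covering argument replaces $\U$ by a finite union of product sets, on which the first order theory can be used (proof of \cite[Theorem~3.4]{FeZa-17}).
\end{itemize}
The recent extension to time-dependent operators by Benevieri and Feltrin \cite{BeFe-26} is also built on $(a)$ and $(b)$. We do not know of an earlier proof of Theorem~\ref{th-main} along different lines.

Our observation is that \eqref{eq-a} does not have to be solved. We stay in $\CuT$, take
\begin{equation*}
a:=\phi(u'(0)),
\end{equation*}
and restore periodicity by subtracting from $w:=\phi^{-1}(a+\ell)$ its mean value. At a fixed point, $u'$ and $w$ differ by this mean value. But they agree at $t=0$, so \eqref{eq-a} holds automatically. For $\lambda=0$ the function $w$ is constant and the subtraction removes it altogether. What is left is a map into $\R^{m}$ which does not involve $\phi$ and gives the degree of $k^{*}$ at once. Thus $(a)$ is replaced by the homotopy in $\lambda$ itself, while $(b)$ and $(c)$ disappear.

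The general shape of our operator is not new. The use of the mean value of the nonlinearity as a finite-dimensional term is Mawhin's \cite{Ma-69,Ma-79}. Explicit operators containing $\phi^{-1}$ are familiar when the boundary conditions prescribe $u'(0)$: see \cite{BeMa-04,MaMa-00} for the Neumann problem, where $a=0$, and Dallos Santos \cite{Sa-17} for three-point problems, where $u'(0)$ equals a boundary value of $u$. What we add is that the periodic problem, where $u'(0)$ is not prescribed, admits an equally explicit operator.

\medskip

The note is organized as follows. In Section~\ref{section-2} we introduce the operator. In Section~\ref{section-3} we deduce Theorem~\ref{th-main} and apply the same idea to cyclic feedback systems. Section~\ref{section-4}, which is not needed for these results, contains a short proof of the abstract formula in $(a)$. Section~\ref{section-5} comments on the scope of the method. The only facts of degree theory that we use are recalled in Appendix~\ref{appendix-A}.

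\medskip

We end with some notation. The symbols ``$\dB$'' and ``$\dLS$'' stand for the Brouwer and the Leray-Schauder degree. We write $L^{1}:=L^{1}([0,T],\R^{m})$, and $\CT$ is the space of the continuous functions $v\colon[0,T]\to\R^{m}$ with $v(0)=v(T)$, with the $\sup$-norm. A function $f(t,\xi)$ is \textit{$L^{1}$-Carath\'{e}odory} if it is measurable in $t$, continuous in $\xi$ for a.e.~$t$, and dominated by an integrable function of $t$ when $\xi$ ranges in a bounded set. A map is \textit{completely continuous} if it is continuous and sends bounded sets to relatively compact sets.

\section{An explicit fixed point operator}\label{section-2}

For an integrable function $z$ on $[0,T]$, let
\begin{equation*}
Qz:=\frac{1}{T}\int_{0}^{T}z(s)\,ds,\qquad(Hz)(t):=\int_{0}^{t}\bigl(z(s)-Qz\bigr)\,ds.
\end{equation*}
The function $Hz$ vanishes at $t=0$ and at $t=T$, and $Hz=0$ when $z$ is constant. The linear operator $H$ is bounded from $L^{1}$ to $\CT$ and from $\CT$ to $\CuT$.

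For $u\in\CuT$ and $\lambda\in[0,1]$, we set $(Nu)(t):=-k(t,u(t),u'(t))$ and
\begin{align}
w_{\lambda}(u)&:=\phi^{-1}\bigl(\phi(u'(0))+\lambda HNu\bigr),\label{eq-w}\\
\Phi_{\lambda}(u)&:=u(0)+QNu+Hw_{\lambda}(u).\label{eq-Phi}
\end{align}
Since $HNu$ vanishes at both endpoints, we have
\begin{equation}\label{eq-key}
w_{\lambda}(u)(0)=w_{\lambda}(u)(T)=u'(0).
\end{equation}
In particular $w_{\lambda}(u)\in\CT$, so that $\Phi_{\lambda}$ maps $\CuT$ into itself.

\begin{lemma}\label{lem-fix}
For $\lambda\in\mathopen{]}0,1\mathclose{]}$, the fixed points of $\Phi_{\lambda}$ are exactly the solutions of $(\mathscr{E}_{\lambda})$.
\end{lemma}

\begin{proof}
Write $w:=w_{\lambda}(u)$ and suppose that $u=\Phi_{\lambda}(u)$. Evaluating at $t=0$, we get $QNu=0$. Differentiating, we get $u'=w-Qw$ on $[0,T]$. Evaluating this identity at $t=0$ and using \eqref{eq-key}, we get $Qw=0$. Hence $u'=w$, that is,
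\begin{equation}\label{eq-int}
\phi(u'(t))=\phi(u'(0))+\lambda\int_{0}^{t}(Nu)(s)\,ds,\qquad t\in[0,T].
\end{equation}
As $u\in\CuT$, this says that $u$ solves $(\mathscr{E}_{\lambda})$.

Conversely, a solution $u$ satisfies \eqref{eq-int}. Taking $t=T$ gives $QNu=0$, because $\lambda\neq0$. Then \eqref{eq-int} reads $u'=w$. Since $Qu'=0$, we have $Hw=u-u(0)$, and so $\Phi_{\lambda}(u)=u$.
\end{proof}

\begin{lemma}\label{lem-comp}
The map $(\lambda,u)\mapsto\Phi_{\lambda}(u)$ is completely continuous from $[0,1]\times\CuT$ to $\CuT$.
\end{lemma}

\begin{proof}
By dominated convergence, $N\colon\CuT\to L^{1}$ is continuous. Hence
\begin{equation*}
c:=u(0)+QNu\in\R^{m}\qquad\text{and}\qquad v:=\phi(u'(0))+\lambda HNu\in\CT
\end{equation*}
depend continuously on $(\lambda,u)$. When $u$ ranges in a bounded set, $|Nu|\leq\rho$ a.e.\ for a fixed integrable function $\rho$. Then $c$ and $v(0)$ are bounded and $|v'|\leq\rho+Q\rho$ a.e. By the Ascoli-Arzel\`{a} theorem, $(c,v)$ stays in a compact subset of $\R^{m}\times\CT$. Finally, $\Phi_{\lambda}(u)=c+H(\phi^{-1}\circ v)$, and the right-hand side defines a continuous map $\R^{m}\times\CT\to\CuT$, since $\phi^{-1}$ is uniformly continuous on bounded sets.
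\end{proof}

\section{Periodic solutions to $\phi$-Laplacian and cyclic systems: a single homotopy}\label{section-3}

\begin{proof}[Proof of Theorem~\ref{th-main}]
We may assume that $(\mathscr{E}_{1})$ has no solution on $\partial\U$. By Lemma~\ref{lem-fix} and the first hypothesis, $\Phi_{\lambda}$ then has no fixed point on $\partial\U$ for $\lambda\in\mathopen{]}0,1\mathclose{]}$.

For $\lambda=0$, the function $w_{0}(u)=u'(0)$ is constant, so that
\begin{equation*}
\Phi_{0}(u)=u(0)+QNu\in\R^{m},\qquad u\in\CuT.
\end{equation*}
Moreover, $\omega-\Phi_{0}(\omega)=k^{*}(\omega)$ for $\omega\in\R^{m}$. The fixed points of $\Phi_{0}$ are therefore the zeros of $k^{*}$, and none of them lies on $\partial\U$. By Lemma~\ref{lem-comp}, we can use the homotopy invariance of the degree (Theorem~\ref{th-LS} with $Y=\R^{m}$) and obtain
\begin{equation}\label{eq-deg}
\dLS(Id-\Phi_{1},\U,0)=\dLS(Id-\Phi_{0},\U,0)=\dB(k^{*},\U\cap\R^{m},0)\neq0.
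\end{equation}
Thus $\Phi_{1}$ has a fixed point in $\U$, which solves $(\mathscr{E}_{1})$ by Lemma~\ref{lem-fix}.
\end{proof}

The proof of the main theorem is now complete. We show next that the same idea applies to the cyclic feedback systems
\begin{equation*}
\begin{cases}
\,x_{i}'=g_{i}(x_{i+1}),\qquad i=1,\ldots,n-1,\\
\,x_{n}'=\vartheta\,h(t,x_{1},\ldots,x_{n}),\\
\,x(0)=x(T),
\end{cases}
\tag{$\mathscr{C}_{\vartheta}$}
\end{equation*}
where the maps $g_{i}\colon\R^{m}\to\R^{m}$ are continuous, $h\colon[0,T]\times\R^{mn}\to\R^{m}$ is $L^{1}$-Carath\'{e}odory, and solutions are absolutely continuous. For $s\in\R^{mn}$, let
\begin{equation*}
\hat{g}(s):=\bigl(g_{1}(s_{2}),\ldots,g_{n-1}(s_{n}),Qh(\cdot,s)\bigr).
\end{equation*}
The following result is \cite[Theorem~3.2]{FeZa-17}.

\begin{theorem}\label{th-cycl}
Let $\Omega\subseteq\mathcal{C}([0,T],\R^{mn})$ be open and bounded. Assume that
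\begin{itemize}
\item no solution of $(\mathscr{C}_{\vartheta})$ with $\vartheta\in\mathopen{]}0,1\mathclose{[}$ belongs to $\partial\Omega$;
\item $\hat{g}$ does not vanish on $\partial\Omega\cap\R^{mn}$, and $\dB(\hat{g},\Omega\cap\R^{mn},0)\neq0$.
\end{itemize}
Then $(\mathscr{C}_{1})$ has a solution in $\overline{\Omega}$.
\end{theorem}

\begin{proof}
We integrate the equations from the last to the first, inserting each result into the next equation, as in a Gauss-Seidel iteration. Given $x\in\mathcal{C}([0,T],\R^{mn})$ and $\vartheta\in[0,1]$, let
\begin{align*}
z_{n}&:=h(\cdot,x(\cdot)),&y_{n}&:=x_{n}(0)+\vartheta Hz_{n},\\
z_{i}&:=g_{i}(y_{i+1}),&y_{i}&:=x_{i}(0)+Hz_{i},\qquad i=n-1,\ldots,1,
\end{align*}
and set $\Psi_{\vartheta}(x):=y+Qz$. By downward induction, each $z_{i}\in L^{1}$ depends continuously on $(\vartheta,x)$ and is dominated by a fixed integrable function when $x$ ranges in a bounded set. Hence $(\vartheta,x)\mapsto\Psi_{\vartheta}(x)$ is completely continuous, by the Ascoli-Arzel\`{a} theorem.

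Since $y(0)=x(0)$, we have $x=\Psi_{\vartheta}(x)$ if and only if $Qz=0$ and $x=y$. In that case $x$ solves $(\mathscr{C}_{\vartheta})$. Assuming, as we may, that $(\mathscr{C}_{1})$ has no solution on $\partial\Omega$, we see that $\Psi_{\vartheta}$ has no fixed point on $\partial\Omega$ for $\vartheta\in\mathopen{]}0,1\mathclose{]}$.

For $\vartheta=0$, the functions $y_{n},\ldots,y_{1}$ are in turn constant, because $H$ annihilates constants. Thus $\Psi_{0}$ takes its values in $\R^{mn}$, where $Id-\Psi_{0}=-\hat{g}$. In particular, $\Psi_{0}$ has no fixed point on $\partial\Omega$. Theorem~\ref{th-LS} gives
\begin{equation*}
\dLS(Id-\Psi_{1},\Omega,0)=(-1)^{mn}\,\dB(\hat{g},\Omega\cap\R^{mn},0)\neq0,
\end{equation*}
so $\Psi_{1}$ has a fixed point in $\Omega$, which solves $(\mathscr{C}_{1})$.
\end{proof}

\section{The degree formula in product spaces}\label{section-4}

We have not used the abstract formula \cite[Theorem~2.1]{FeZa-17}. Since it has other applications (see \cite{BeFe-26}), we prove it too. The deformation below is essentially that of \cite{FeZa-17}. The saving comes from writing it directly on Mawhin's fixed point operator, where one computation replaces both the auxiliary system and \cite[Lemma~2.3]{FeZa-17}.

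For $i=1,\ldots,n$, let $X_{i},Z_{i}$ be real normed spaces and let $L_{i}\colon\dom L_{i}\subseteq X_{i}\to Z_{i}$ be a linear Fredholm operator of index zero. We fix continuous projections $P_{i}$ in $X_{i}$ and $Q_{i}$ in $Z_{i}$ with $\im P_{i}=\ker L_{i}$ and $\ker Q_{i}=\im L_{i}$, and an isomorphism $J_{i}\colon\im Q_{i}\to\ker L_{i}$. Let $K_{i}\colon\im L_{i}\to\dom L_{i}\cap\ker P_{i}$ be the right inverse of $L_{i}$. In this section $L,P,Q,J,K$ denote the corresponding componentwise operators associated with $X:=\prod_{i}X_{i}$ and $Z:=\prod_{i}Z_{i}$.

Let $\Omega\subseteq X$ be an open, possibly unbounded, set and let $\Omega_{i}$ be its projection on $X_{i}$. Let $M\colon\Omega\to Z$ be \textit{$L$-completely continuous}, meaning that $M$ is continuous and that $QM$ and $K(Id-Q)M$ are completely continuous. When the solutions of $Lu=Mu$ in $\Omega$ form a compact set, the \textit{coincidence degree} is
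\begin{equation*}
D_{L}(L-M,\Omega):=\dLS\bigl(Id-P-JQM-K(Id-Q)M,\Omega,0\bigr).
\end{equation*}

\begin{theorem}\label{th-abs}
Let $Mu=(M_{1}(u_{2}),\ldots,M_{n-1}(u_{n}),M_{n}(u))$ and assume that
\begin{itemize}
\item[$(i)$] $\im L_{i}\cap M_{i}(\Omega_{i+1}\cap\ker L_{i+1})\subseteq\{0\}$ for $i=1,\ldots,n-1$;
\item[$(ii)$] some compact set $\mathcal{K}\subseteq\Omega$ contains every $u\in\Omega\cap\dom L$ such that
\begin{equation*}
L_{i}u_{i}=M_{i}(u_{i+1})\quad(i=1,\ldots,n-1),\qquad L_{n}u_{n}=\vartheta M_{n}(u)
\end{equation*}
for some $\vartheta\in\mathopen{]}0,1\mathclose{]}$;
\item[$(iii)$] $\mathcal{S}_{0}:=\{u\in\Omega\cap\ker L\colon QMu=0\}$ is compact.
\end{itemize}
Then $D_{L}(L-M,\Omega)=\dB(-JQM|_{\Omega\cap\ker L},\Omega\cap\ker L,0)$.
\end{theorem}

\begin{proof}
Choose a bounded open set $W\supseteq\mathcal{K}\cup\mathcal{S}_{0}$ with $\overline{W}\subseteq\Omega$. For $s\in[0,1]$, let $\Lambda_{s}$ be the operator, on $X$ or on $Z$, which multiplies the first $n-1$ components by $\min\{2s,1\}$ and the last one by $\max\{2s-1,0\}$. The homotopy
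\begin{equation*}
\Gamma_{s}:=P+JQM+\Lambda_{s}K(Id-Q)M
\end{equation*}
is completely continuous on $[0,1]\times\Omega$.

Let $u\in\Omega$ be a fixed point of $\Gamma_{s}$. Then $u\in\dom L$. Applying $P$, we get $QMu=0$, that is, $Mu\in\im L$. Applying $L$, we then get $Lu=\Lambda_{s}Mu$. If $s>1/2$, it follows from $(ii)$ that $u\in\mathcal{K}$. If $s\leq1/2$, then $L_{n}u_{n}=0$. By $(i)$, $L_{i+1}u_{i+1}=0$ implies $M_{i}(u_{i+1})=0$ and hence $L_{i}u_{i}=0$, so that $u\in\mathcal{S}_{0}$ by downward induction. In both cases $u\in W$.

Now $\Gamma_{1}$ is the operator which defines $D_{L}$, while $\Gamma_{0}$ takes its values in $\ker L$, where $Id-\Gamma_{0}=-JQM$. Both degrees in the statement can be computed in $W$, and they are equal by Theorem~\ref{th-LS} with $Y=\ker L$.
\end{proof}

\section{Concluding remarks}\label{section-5}

The proof of Theorem~\ref{th-main} uses only two properties of $N\colon\CuT\to L^{1}$: it is continuous, and on each bounded set it is dominated by an integrable function. The proof therefore applies unchanged to functional equations $(\phi(u'))'=\lambda Nu$ with such an $N$, on setting $k^{*}:=-QN|_{\R^{m}}$. The normalization $\phi(0)=0$ is not used. The equalities in \eqref{eq-deg} hold with the same sign whether $\phi$ preserves or reverses the orientation.

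Feltrin and Zanolin also prove a continuation theorem of a second type, for homotopies to an autonomous equation \cite[Theorem~4.4]{FeZa-17}. That result rests on the degree computations for autonomous systems in \cite{BaMa-91,CaMaZa-92}, and we do not treat it here.

\appendix
\section{Leray-Schauder degree results}\label{appendix-A}

The next statement combines the homotopy invariance of the Leray-Schauder degree, its value on maps of finite-dimensional range, and its existence property. It goes back to \cite{LeSc-34}; see also \cite[\S8]{De-85} and \cite[Chapter~4]{Ll-78}.

\begin{theorem}\label{th-LS}
Let $W$ be a bounded open subset of a real normed space $X$, and let $(\lambda,x)\mapsto F_{\lambda}(x)$ be a completely continuous map from $[0,1]\times\overline{W}$ to $X$. Suppose that $F_{\lambda}(x)\neq x$ for all $(\lambda,x)\in[0,1]\times\partial W$, and that $F_{0}(\overline{W})$ is contained in a finite-dimensional subspace $Y$. Then
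\begin{equation*}
\dLS(Id-F_{1},W,0)=\dLS(Id-F_{0},W,0)=\dB\bigl((Id-F_{0})|_{\overline{W}\cap Y},W\cap Y,0\bigr).
\end{equation*}
If this integer is not zero, then $F_{1}$ has a fixed point in $W$.
\end{theorem}

Two standard conventions are needed in Section~\ref{section-4} only. When the zeros of a map in an open set $\Omega$ form a compact set, its degree in $\Omega$ is its degree in any bounded open neighborhood of the zeros whose closure lies in $\Omega$; by excision, the choice does not matter. When $Y=\{0\}$, the Brouwer degree above is $1$ if $0\in W$ and $0$ otherwise.

\begin{thebibliography}{99}
\small

\bibitem{BaMa-91}
T.~Bartsch, J.~Mawhin, The Leray-Schauder degree of $S^{1}$-equivariant operators associated to autonomous neutral equations in spaces of periodic functions, J. Differential Equations 92 (1991) 90--99.

\bibitem{BeFe-26}
P.~Benevieri, G.~Feltrin, Continuation theorems for periodic systems and applications to problems with nonlinear time-dependent differential operators, J. Differential Equations 476 (2026) 114464; arXiv:2512.21554.

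\bibitem{BeMa-04}
C.~Bereanu, J.~Mawhin, Nonlinear Neumann boundary value problems with $\phi$-Laplacian operators, An. \c{S}t. Univ. Ovidius Constan\c{t}a 12 (2) (2004) 73--82.

\bibitem{CaMaZa-92}
A.~Capietto, J.~Mawhin, F.~Zanolin, Continuation theorems for periodic perturbations of autonomous systems, Trans. Amer. Math. Soc. 329 (1992) 41--72.

\bibitem{Sa-17}
D.~P.~Dallos Santos, Existence of solutions to nonlinear problems with three-point boundary conditions, Electron. J. Differential Equations 2017 (35) (2017) 1--10.

\bibitem{De-85}
K.~Deimling, Nonlinear Functional Analysis, Springer, Berlin, 1985.

\bibitem{FeZa-17}
G.~Feltrin, F.~Zanolin, An application of coincidence degree theory to cyclic feedback type systems associated with nonlinear differential operators, Topol. Methods Nonlinear Anal. 50 (2017) 683--726; arXiv:1610.01851.

\bibitem{GMMT-24}
M.~Garc\'{\i}a-Huidobro, R.~Man\'{a}sevich, J.~Mawhin, S.~Tanaka, Periodic solutions for nonlinear systems of ODE's with generalized variable exponents operators, J. Differential Equations 388 (2024) 34--58.

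\bibitem{LeSc-34}
J.~Leray, J.~Schauder, Topologie et \'{e}quations fonctionnelles, Ann. Sci. \'{E}cole Norm. Sup. (3) 51 (1934) 45--78.

\bibitem{Ll-78}
N.~G.~Lloyd, Degree Theory, Cambridge University Press, Cambridge, 1978.

\bibitem{MaMa-98}
R.~Man\'{a}sevich, J.~Mawhin, Periodic solutions for nonlinear systems with $p$-Laplacian-like operators, J. Differential Equations 145 (1998) 367--393.

\bibitem{MaMa-00}
R.~Man\'{a}sevich, J.~Mawhin, Boundary value problems for nonlinear perturbations of vector $p$-Laplacian-like operators, J. Korean Math. Soc. 37 (2000) 665--685.

\bibitem{Ma-69}
J.~Mawhin, \'{E}quations int\'{e}grales et solutions p\'{e}riodiques des syst\`{e}mes diff\'{e}rentiels non lin\'{e}aires, Acad. Roy. Belg. Bull. Cl. Sci. (5) 55 (1969) 934--947.

\bibitem{Ma-79}
J.~Mawhin, Topological Degree Methods in Nonlinear Boundary Value Problems, CBMS Regional Conference Series in Mathematics 40, American Mathematical Society, Providence, 1979.

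\bibitem{MaNo-26}
J.~Mawhin, J.~Novoa, An abstract averaging method for quasilinear equations, arXiv:2610.02155 (2026).

\end{thebibliography}

\end{document}
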